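# On the U_A(1) Anomaly in the Gluon Green's Functions of Scaling and Decoupling Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In functional approaches to Landau gauge QCD the U_A(1) anomaly has been traced to infrared singularities which the decoupling solution does not possess. We show that for ultraviolet-regularised SU(N) fields it is encoded in the short-distance behaviour of the gluon Green's functions, whatever their infrared behaviour. The parity-odd third moment of $A(x+r)-A(x)$ is linear at small $r$, with slope exactly $96\pi^2$ times the mean topological charge density. This gives the topological susceptibility $\chi$ without truncation and for any choice of Gribov copies. In minimal Landau gauge the same mechanism forces a $1/k^6$ tail on the gluon propagator, with an explicit lower bound on its coefficient. If this tail and the Kogut–Susskind pole are both absent, then $\chi=0$. An explicit ensemble shows that the pole is not needed.

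## 1. Introduction: Where the topological susceptibility resides

The $\eta'$ owes most of its mass to the fluctuations of the topological charge density $q$, measured by the susceptibility $\chi$ [1]. For a smooth gauge potential $q=\partial\cdot K$, where $K$ is the Chern–Simons current. One usually concludes that $\chi\neq0$ requires a massless pole in $\langle KK\rangle$ [1–3].

The scaling solution of the Landau gauge functional equations offers a suitable singularity. Its quark-gluon vertex turns one-gluon exchange into $1/k^4$, and the two-gluon "diamond" diagram with a modelled vertex then gives an $\eta'$ mass [4]. Reviewing this result, Alkofer [5] argued that Green's functions can register $\chi$ only in the infrared. He left open how the decoupling solution encodes the anomaly, and suggested that infinitely many diagrams might have to be summed.

The later work known to us retains this picture. The pole has been postulated [6], or its residue estimated by Padé extrapolation [7]. In bound-state equations the anomaly is added as a separate, modelled kernel [8].

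The usual argument assumes that $q=\partial\cdot K$ survives gauge fixing. We compute the difference $q-\partial\cdot K$ exactly in terms of the gluon field. With the coupling absorbed in $A$, let

$$
S_\mu(x,r)=\epsilon_{\mu\nu\rho\sigma}f^{abc}\,\delta A^a_\nu\,\delta A^b_\rho\,\delta A^c_\sigma ,\qquad \delta A=A(x+r)-A(x), \tag{1}
$$

and let $\bar S(x,\ell)$ be the average of $e_\mu S_\mu(x,\ell e)$ over unit vectors $e$. The main result is

$$
\langle\bar S(\ell)\rangle=96\pi^2\,\langle q\rangle\,\ell+o(\ell),\qquad \ell\to0. \tag{2}
$$

The left-hand side involves only the three-gluon function. The dependence of $\langle q\rangle$ on the vacuum angle gives $\chi$.

Several ingredients are known. Gauge singularities carry the topological charge for singular-gauge instantons, and also in Abelian and Laplacian gauges [9]. The singularities of global gauges, including the minimising one, are studied in [10–13]. The form of (2) is modelled on Kolmogorov's four-fifths law in turbulence, and our point splitting on its local version by Duchon and Robert [14]. To our knowledge the sum rule (2) and the constraints on the gluon propagator derived below are new.

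Section 2 proves (2) and identifies its origin in minimal Landau gauge. Section 3 treats the decoupling solution and the $\eta'$ mass. Throughout, the short-distance limit is taken at fixed ultraviolet regulator.

## 2. Short-distance structure of Landau gauge Yang-Mills theory

We write $A=A^a_\mu t^a dx^\mu$, with $[t^a,t^b]=f^{abc}t^c$ and $\operatorname{tr}t^at^b=-\frac12\delta^{ab}$. The norm on the Lie algebra is $|X|^2=-\operatorname{tr}X^2$, and products of forms are wedge products. Then

$$
F=dA+A^2,\qquad q\,d^4x=-\frac{\operatorname{tr}F^2}{8\pi^2},\qquad
\partial\cdot K\,d^4x=-\frac{d\omega}{8\pi^2},\qquad \omega=\operatorname{tr}\big(AF-\tfrac13A^3\big).
$$

Derivatives are taken in the sense of distributions, and $X(\psi)$ denotes $X$ smeared with a test function $\psi$.

A field on $\mathbb R^4$ is called *admissible* if $A$ and $F$ are locally in $L^3$. An *ensemble* is a translation-invariant probability measure on admissible fields with $\langle|A|^3+|F|^3\rangle<\infty$. Periodic fields on a torus of volume $V$ are included. So is a single periodic configuration, averaged over its translates.

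The intended application is a gauge-invariant regularisation whose configurations are smooth connections, followed by gauge fixing. An example is the continuum theory at positive gradient-flow time, which provides a standard definition of $\chi$ [15]. Lattice results indicate that smoothing preserves the qualitative low-momentum features of the propagators [16]. Section 2.2 shows that all minimal Landau gauge copies of a smooth connection are admissible.

### 2.1 A sum rule for the three-gluon function

Let $\varphi$ be smooth, supported in the unit ball and of integral one. Put $\varphi_\ell(r)=\ell^{-4}\varphi(r/\ell)$ and

$$
\Delta_\ell(x)=-\frac1{384\pi^2}\int d^4r\;\partial_\mu\varphi_\ell(r)\,S_\mu(x,r). \tag{3}
$$

**Proposition 1.** *For every admissible field, $\Delta_\ell$ converges as $\ell\to0$ to a distribution $\Delta$, and*

$$
q=\partial\cdot K+\Delta . \tag{4}
$$

*The limit $\Delta$ is unchanged if a smooth field is added to $A$.*

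*Proof.* Locally $dA=F-A^2\in L^{3/2}$, the space dual to $L^3$. By mollifying $A$ and using Hölder's inequality, we may therefore apply the Leibniz rule to $A^2$:

$$
dF=d(A^2)=dA\,A-A\,dA=FA-AF\in L^{3/2}.
$$

The same argument applies to $\operatorname{tr}AF$. Graded cyclicity of the trace then gives

$$
\operatorname{tr}(dF\,A)=2\operatorname{tr}FA^2,\qquad
\operatorname{tr}(dA\,F)=\operatorname{tr}F^2-\operatorname{tr}FA^2,\qquad
d\operatorname{tr}AF=\operatorname{tr}F^2+\operatorname{tr}FA^2 . \tag{5}
$$

For any form $X$ and test function $\phi$, write $X'=X(x+r)$ and $X_\phi=\int d^4r\,\phi(r)X'$. Then $dX_\phi=-\int d^4r\,\partial_\mu\phi\;dx^\mu X'$. Moreover,

$$
\operatorname{tr}(\delta A)^3=\operatorname{tr}\big(A'^3-3A'^2A+3A'A^2-A^3\big),\qquad
dx^\mu\operatorname{tr}(\delta A)^3=-\tfrac14S_\mu\,d^4x .
$$

Multiply the first identity by $-\partial_\mu\phi\,dx^\mu$ and integrate over $r$. The last term drops out. In the second term use $d(A^2)=dF$, and in the third use $A^2=F-dA$. The result is

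$$
\frac14\int d^4r\,\partial_\mu\phi\,S_\mu\;d^4x
=d\big[(\operatorname{tr}A^3)_\phi-3\operatorname{tr}(A_\phi\,dA)\big]
-3\operatorname{tr}(dF_\phi\,A)+3\operatorname{tr}(dA_\phi\,F). \tag{6}
$$

Now take $\phi=\varphi_\ell$ and let $\ell\to0$. We have $\operatorname{tr}A^3\in L^1$, and every other trace pairs a factor in $L^3$ with a factor in $L^{3/2}$. All traces therefore converge locally in $L^1$. By (5) and $\operatorname{tr}(A\,dA)=\operatorname{tr}(AF-A^3)$, the limit of (6) is

$$
4\,d\operatorname{tr}A^3-3\,d\operatorname{tr}AF+3\operatorname{tr}F^2-9\operatorname{tr}FA^2
=12\,(\operatorname{tr}F^2-d\omega).
$$

This equals $-96\pi^2(q-\partial\cdot K)\,d^4x$, which proves (4).

Adding a smooth field changes $S_\mu$ locally by at most $C(|r|\,|\delta A|^2+|r|^3)$. This is $o(|r|)$ in $L^1$, because $\delta A\to0$ locally in $L^2$. Since $\int|\partial\varphi_\ell|=O(1/\ell)$, the limit is unaffected. ∎

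**Theorem 1.** *The sum rule (2) holds in every ensemble. In particular, every admissible periodic configuration has topological charge*

$$
Q=\lim_{\ell\to0}\frac1{96\pi^2\ell}\int d^4x\;\bar S(x,\ell). \tag{7}
$$

*Proof.* Take the expectation of (6). The total derivative vanishes by translation invariance. As $\phi$ is arbitrary,

$$
\frac{\partial}{\partial r_\mu}\langle S_\mu\rangle\,d^4x
=12\,\big\langle\operatorname{tr}(dF'\,A)-\operatorname{tr}(dA'\,F)\big\rangle . \tag{8}
$$

Both $\langle S_\mu\rangle$ and the right-hand side are continuous in $r$, because translations act continuously on $L^3$ and $L^{3/2}$.

The last identity in (5) gives $\langle\operatorname{tr}FA^2\rangle=-\langle\operatorname{tr}F^2\rangle$. At $r=0$ the right-hand side of (8) is therefore

$$
12\,(-2-2)\,\langle\operatorname{tr}F^2\rangle=384\pi^2\langle q\rangle\,d^4x .
$$

Gauss's theorem on the ball $|r|\le\ell$ now yields

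$$
2\pi^2\ell^3\,\langle\bar S(\ell)\rangle=\tfrac12\pi^2\ell^4\,\big(384\pi^2\langle q\rangle+o(1)\big),
$$

which is (2). ∎

At an imaginary vacuum angle, with weight $e^{\vartheta Q}$, the susceptibility is $\chi=\partial_\vartheta\langle q\rangle_\vartheta|_{\vartheta=0}$. Hence

$$
\boxed{\;\chi=\frac1{96\pi^2}\,\frac{\partial}{\partial\vartheta}\,\lim_{\ell\to0}\frac{\langle\bar S(\ell)\rangle_\vartheta}{\ell}\,\bigg|_{\vartheta=0}\;} \tag{9}
$$

No infrared exponent and no gauge condition entered the proof. Although the three-gluon function depends on the choice of Gribov copies, its slope (2) does not. If scaling and decoupling solutions differ only by such a choice, as conjectured in [17], they share this slope. By the last estimate in the proof of Proposition 1, one may even delete from (7) all Fourier modes below any fixed momentum.

To see why formal manipulations miss the effect, note that the same proof gives $\langle\operatorname{tr}(dA_{\varphi_\ell}A^2)\rangle\to2\langle\operatorname{tr}F^2\rangle$. In components,

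$$
\langle q\rangle=\frac1{64\pi^2}\lim_{\ell\to0}\,\epsilon_{\mu\nu\rho\sigma}f^{abc}\,
\big\langle\partial_\mu(A_{\varphi_\ell})^a_\nu\,A^b_\rho A^c_\sigma\big\rangle . \tag{10}
$$

This is a double momentum integral over the three-gluon function, with a cutoff on one leg. Without the cutoff, Bose symmetrisation makes the integrand proportional to the sum of the three momenta, which is zero. A non-zero $\langle q\rangle$ is thus an ultraviolet surface term of an integral that does not converge absolutely.

### 2.2 Point defects and the tail of the gluon propagator

Consider a smooth connection on any SU(N) bundle over the torus. A *minimal Landau gauge* is a local minimum of $\int|A|^2$ among gauges of Sobolev class $W^{1,2}$. The absolute minimum exists [12, Sec. 2], and every local minimum satisfies $\partial\cdot A=0$.

Locally $A=g^{-1}A_0g+g^{-1}dg$ with $A_0$ smooth. The functional is then $\int|dg+A_0g|^2$, the harmonic-map energy plus lower-order terms. A local minimum is an absolute minimum on sufficiently small balls, for its own boundary values. Indeed, a competitor with lower energy on such a ball has small energy there, and is thus $W^{1,2}$-close to $g$.

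We use the following results.

* For minimisers of such functionals, small scaled energy implies smoothness. Blow-ups converge along subsequences to maps that are homogeneous of degree zero [10] and minimising [18].
* In four dimensions the singular set is discrete, provided there is no non-constant homogeneous minimiser from $\mathbb R^3$ to the target [10]. For SU(N) there is none [13].
* For SU(2) $=S^3$, the blow-ups at singular points are $x\mapsto Rx/|x|$ with $R\in O(4)$ [19]; see also [12, Thm. 5.2].

Thus $A$ is smooth away from finitely many *defects* $z_j$. Every sequence $\rho\to0$ has a subsequence along which $\rho A(z_j+\rho x)$ converges, smoothly away from $x=0$, to $a=\Phi^{-1}d\Phi$. Here $\Phi$ is a smooth SU(N)-valued function of $x/|x|$. It follows that

$$
|\nabla^mA(x)|\le C_m|x-z_j|^{-1-m} \tag{11}
$$

near $z_j$. Consequently $F=dA+A^2$ holds across the defects. Since $|F|$ is gauge invariant and bounded, $A$ is admissible.

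Let $\hat A(k)=\int d^4x\,e^{-ikx}A(x)$ and $W(\Lambda)=V^{-1}\sum_{|k|<\Lambda}k^2|\hat A(k)|^2$.

**Theorem 2.** *In minimal Landau gauge, $\Delta=\sum_jd_j\,\delta^4(x-z_j)$ with integers $d_j$ that sum to $Q$. Moreover $W(\Lambda)=O(\ln\Lambda)$, and*

$$
\liminf_{\Lambda\to\infty}\frac{W(\Lambda)}{\ln\Lambda}\;\ge\;48\pi^2\sum_j|d_j|\;\ge\;48\pi^2|Q| . \tag{12}
$$

*For SU(2) all $d_j=\pm1$, and $W(\Lambda)/\ln\Lambda$ converges to $48\pi^2$ times the number of defects.*

*Proof.* Away from the defects $\operatorname{tr}F^2=d\omega$. Stokes' theorem gives

$$
(\operatorname{tr}F^2-d\omega)(\psi)=-\sum_j\lim_{\rho\to0}\oint_{|x-z_j|=\rho}\psi\,\omega .
$$

By (11), the term $\operatorname{tr}AF$ contributes $O(\rho^2)$. The cubic term gives the stated form of $\Delta$, with the winding numbers

$$
d_j=-\frac1{24\pi^2}\int_{S^3}\operatorname{tr}a^3\in\mathbb Z .
$$

They do not depend on the subsequence, because the left-hand side does not. Taking $\psi=1$ gives $\sum d_j=Q$.

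Next we use Arnold's helicity inequality. On co-closed one-forms on the unit $S^3$, the operator $*d$ has eigenvalues $\pm2,\pm3,\dots$. Exact forms contribute neither to $\int\operatorname{tr}(a\,da)$ nor to $da$. Together with $da=-a^2$ this gives

$$
24\pi^2|d_j|=\Big|\int_{S^3}\operatorname{tr}(a\,da)\Big|\le\frac12\int_{S^3}|da|^2 . \tag{13}
$$

For SU(2), $a$ is a Maurer–Cartan form up to conjugation. Then $*da=\pm2a$ and $|d_j|=1$, and (13) is an equality.

Put $w_j(\rho)=\rho\oint_{|x-z_j|=\rho}|dA|^2$. This function is bounded, and its limit points as $\rho\to0$ have the form $\int_{S^3}|da|^2$. Hence $\liminf w_j\ge48\pi^2|d_j|$, and $w_j\to48\pi^2$ for SU(2).

To pass to momentum space, multiply $A$ by a smooth cutoff that vanishes within $1/\Lambda$ of the defects and equals one beyond $2/\Lambda$. Call the result $\tilde A$. For a fixed small $\rho_0$, (11) gives

$$
\|A-\tilde A\|_2\le \frac C\Lambda,\qquad \|\nabla d\tilde A\|_2\le C\Lambda,\qquad
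\|d\tilde A\|_2^2=\sum_j\int_{1/\Lambda}^{\rho_0}\frac{d\rho}\rho\,w_j(\rho)+O(1).
$$

Let $P$ project onto $|k|<\Lambda$. The first two bounds show that $\|P\,d(A-\tilde A)\|_2$ and $\|(1-P)\,d\tilde A\|_2$ stay bounded. By transversality,

$$
W(\Lambda)^{1/2}=\|P\,dA\|_2=\|d\tilde A\|_2+O(1).
$$

All the remaining claims follow. ∎

Define the gluon propagator by $\langle\hat A^a_\mu(k)\hat A^a_\mu(-k)\rangle=3(N^2-1)V D(k)$, and the defect density by $n=\langle\sum|d_j|\rangle/V$. If $D(k)\le c/k^6$ at large $k$, then

$$
\langle W(\Lambda)\rangle\le\frac{3(N^2-1)Vc}{16\pi^2}\ln\Lambda+O(1).
$$

Fatou's lemma and (12) therefore imply

$$
\limsup_{k\to\infty}\,k^6D(k)\;\ge\;\frac{256\pi^4}{N^2-1}\,n,\qquad n\ge\frac{\langle|Q|\rangle}V\ge|\langle q\rangle| . \tag{14}
$$

No gauge-covariant smoothing that preserves $Q\ne0$ can remove this tail. The last bound in (14) contains no factor of the volume.

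The constant in (14) is that of a gas of singular-gauge instantons. Indeed, $2\eta^a_{\mu\nu}x_\nu/x^2$ has Fourier transform $-16\pi^2i\,\eta^a_{\mu\nu}k_\nu/k^4$, whose squared components sum to $768\pi^4/k^6$. Such power laws were derived from an instanton ansatz and used to interpret flowed lattice data in [20]. Theorem 2 requires no ansatz. It shows that the asymptotic tail comes from gauge-fixing defects, whether or not the configuration resembles an instanton gas.

## 3. Quarks and gluons: The U_A(1) anomaly without infrared singularities

### 3.1 The decoupling solution

We now work in infinite volume and assume that the local $L^3$ norms of $A$ and $F$ have finite sixth moments. Let $\psi_L(x)=\psi(x/L)$, where $\psi$ is a test function with $\int\psi^2=1$. At zero vacuum angle the susceptibility is

$$
\chi=\lim_{L\to\infty}L^{-4}\operatorname{Var}q(\psi_L),
$$

and we assume that this limit exists.

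We call an ensemble *infrared regular* if $\operatorname{Var}\,(\partial\cdot K)(\psi_L)=o(L^4)$. This is the absence of the Kogut–Susskind pole. It holds whenever the connected correlator $\langle K(x)K(0)\rangle$, which is built from gluon functions with at most six legs, decays faster than $|x|^{-2}$. We take it as the precise form of the infrared triviality ascribed to decoupling solutions in [5].

**Theorem 3.**

*(a) In an infrared regular ensemble, $\chi$ is a short-distance limit of the six-gluon function:*

$$
\chi=\lim_{L\to\infty}\lim_{\ell\to0}\,L^{-4}\operatorname{Var}\Delta_\ell(\psi_L). \tag{15}
$$

*(b) If $k^6D(k)\to0$ as $k\to\infty$, then $\Delta=0$ almost surely, and $\langle q\rangle=0$.*

*(c) If both conditions hold, then $\chi=0$.*

*Proof.* (a) Equation (6) bounds $|\Delta_\ell(\psi_L)|$, uniformly in $\ell\le1$, by $C_L(1+\|A\|_3+\|F\|_3)^3$. The norms are taken over a neighbourhood of the support of $\psi_L$. Hence $\Delta_\ell(\psi_L)\to\Delta(\psi_L)$ in mean square. By (4), the standard deviations of $\Delta(\psi_L)$ and $q(\psi_L)$ differ by at most that of $(\partial\cdot K)(\psi_L)$, which is $o(L^2)$.

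(b) We adapt the dyadic estimates used for Onsager's conjecture [21]. Fix a test function $\psi$ and put $u=\zeta A$, where $\zeta$ is a smooth cutoff equal to one near the support of $\psi$. Decompose $u=\sum_{j\ge0}u_j$ smoothly into momentum shells $|k|\sim2^j$, and set $b_j=2^j\|u_j\|_2$.

Up to a constant, $\langle|\hat u|^2\rangle$ is the convolution of $D$ with the rapidly decreasing function $|\hat\zeta|^2$. It is therefore $o(k^{-6})$, so that $\langle b_j^2\rangle\to0$. Bernstein's inequalities give

$$
\|u_j(\cdot+r)-u_j\|_3\le C\min(1,2^j|r|)\,2^{-j/3}b_j .
$$

Summing over $j$,

$$
\ell^{-1/3}\sup_{|r|\le\ell}\|u(\cdot+r)-u\|_3\le C\sum_j\min\big((2^j\ell)^{2/3},(2^j\ell)^{-1/3}\big)\,b_j .
$$

The weights have a bounded sum, and each tends to zero with $\ell$. The right-hand side thus tends to zero in mean square. By (3), $|\Delta_\ell(\psi)|$ is at most a constant times the cube of the left-hand side. So $\Delta(\psi)=0$ almost surely. Taking the expectation of (4) gives $\langle q\rangle=0$.

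(c) By (b), $q=\partial\cdot K$. Infrared regularity then states that $\chi=0$. ∎

For regularised fields this answers the question raised in [5]. An infrared regular solution carries the anomaly in the term (15). A resummation of diagrams can give $\chi>0$ only if it generates the pole or the tail. At a vacuum angle where $\langle q\rangle\neq0$, the tail is required in every ensemble, including one of scaling type.

### 3.2 An infrared regular ensemble with χ > 0

The following variant of the instanton gas shows that case (a) occurs with $\chi>0$. It is not claimed to solve the Yang-Mills dynamics.

Take $h^a_\mu=2\eta^a_{\mu\nu}x_\nu f(x^2)/x^2$ in an SU(2) subalgebra. Here $f$ is smooth, equals one near the origin and vanishes for $|x|\ge1$. This field is transverse, has bounded field strength and has one defect of unit winding number. Replacing the 't Hooft symbol $\eta$ by $\bar\eta$ reverses the sign of the winding number.

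From a Poisson process keep the points with no neighbour within distance 2, and let $n$ be their density. At each of them place a copy of $h$, with an independent unbiased sign and a uniformly random colour orientation. Call the sum $H$.

Let $B$ be an independent, centred, transverse Gaussian field. Choose its propagator $D_0(k^2)$ smooth and rapidly decreasing, with $D_0(0)>0$. The ensemble $A=H+B$ obeys $\partial\cdot A=0$ and all our moment conditions. It has four further properties.

1. **The propagator is infrared finite.** It equals $D_0$ plus a multiple of $|\hat h(k)|^2$. Since $h$ is odd, $D(0)=D_0(0)$.
2. **All higher connected functions are entire in the momenta.** They are those of $H$, whose values in regions more than distance 6 apart are independent.
3. **The ensemble is infrared regular.** The covariance of $B$ and its derivatives are $O(|x|^{-4})$. At large $x$, every term in the connected $\langle K(x)K(0)\rangle$ contains such a factor, by Wick's theorem.
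4. **The susceptibility is $\chi=n$.** As $B$ is smooth, Proposition 1 gives $\Delta=\sum_j\pm\delta^4(x-z_j)$. Thus $\operatorname{Var}\Delta(\psi_L)=nL^4$, and the comparison in the proof of Theorem 3(a) gives $\chi=n$.

A non-zero susceptibility therefore does not imply an infrared divergence in any gluon Green's function.

### 3.3 U_A(1): η′ mass from the three-gluon function

The diamond diagram is the first of the diagrams in which two quark loops exchange gluons. For the local pseudoscalar density at zero momentum, their sum can be given exactly.

On the torus, with a chirally symmetric regularisation of the trace, the index theorem reads $m\operatorname{Tr}\gamma_5(\gamma\cdot D+m)^{-1}=\pm Q$. Insert (7). By (8) and the sixth-moment assumption, the limit may be taken outside the average:

$$
\frac{m^2}V\Big\langle\big[\operatorname{Tr}\gamma_5(\gamma\cdot D+m)^{-1}\big]^2\Big\rangle
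=\lim_{\ell\to0}\frac1{(96\pi^2\ell)^2}\int d^4x\,\big\langle\bar S(x,\ell)\,\bar S(0,\ell)\big\rangle . \tag{16}
$$

The left-hand side contains the exchange of any number of gluons. The right-hand side needs no quark-gluon vertex.

In the chiral limit and at leading order in $1/N$, the Witten–Veneziano relation is $m_{\eta'}^2=2N_f\chi/f_\pi^2$, with $\chi$ taken in pure Yang-Mills theory and $f_\pi\simeq93$ MeV [1]. With (9) it becomes

$$
m_{\eta'}^2=\frac{N_f}{48\pi^2f_\pi^2}\,\frac{\partial}{\partial\vartheta}\lim_{\ell\to0}\frac{\langle\bar S(\ell)\rangle_\vartheta}{\ell}\,\bigg|_{\vartheta=0}. \tag{17}
$$

Equation (4) also explains why no Goldstone pole has to be cancelled. The anomaly equation $\partial\cdot J_5=2N_fq$ gives

$$
\partial\cdot(J_5-2N_fK)=2N_f\,\Delta .
$$

The gauge-dependent current on which the Kogut–Susskind argument rests is not conserved when defects are present.

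## 4. Summary

The topological susceptibility has been expressed exactly through gluon Green's functions. Equation (9) uses the three-gluon function at a small vacuum angle and holds for scaling and decoupling behaviour alike. Equation (15) uses the six-gluon function at zero angle and holds whenever the Kogut–Susskind pole is absent. The description in [4, 5] required the scaling solution, a truncation and a model vertex.

In minimal Landau gauge the effect is due to point defects. They give the gluon propagator a $1/k^6$ tail, in the logarithmically averaged sense of (12). For SU(2) its coefficient counts the defects exactly. For $N\ge3$ we obtain a lower bound.

These results concern regularised fields, and we have not proved that they persist when the regulator is removed first. Dimensional analysis suggests that they then appear as dimension-four power corrections beneath the perturbative terms. We have also not computed a value of $\chi$. That would require solving the functional equations in a way that retains the surface term (10).
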